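\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{Exact solutions of some eigenvalue problems\\ of Nordhaus--Gaddum type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_1(G)\geq\dots\geq\mu_n(G)$ be the adjacency eigenvalues of a graph $G$ of order $n$, and let $f_k(n)$ be the maximum of $|\mu_k(G)|+|\mu_k(\Gb)|$. We prove that for every $n$ and all $\alpha,\beta>0$, only complete split graphs and their complements can maximize $\alpha\mu_1(G)+\beta\mu_1(\Gb)$. This extends the known determination of $f_1(n)$ to arbitrary weights. We also prove that for $n\geq4$,
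\[
f_2(n)\leq\sqrt{n^2/2-n+1}-1,\qquad f_n(n)\leq\sqrt{n^2/2-n+1}+1,
\]
with equality exactly when $4$ divides $n$. The first inequality settles a conjecture of Abreu, Brondani, de Lima and Oliveira. For all large $n$ we find the extremal graphs for $f_2(n)$ and $f_n(n)$. Finally, we lower the bounds of Nikiforov and Yuan for the other eigenvalues, and so answer one of their questions.
\end{abstract}

\section{Introduction}

Graphs in this paper are simple and have vertex set $[n]=\{1,\dots,n\}$, where $n\geq2$. The complement of $G$ is $\Gb$, and $\Gamma(u)$ is the neighborhood of a vertex $u$. The eigenvalues of a real symmetric matrix $X$ are written $\mu_1(X)\geq\dots\geq\mu_n(X)$, and $\mu_i(G)$ refers to the adjacency matrix of $G$. We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector. Let $\mathcal S_n$ consist of the complete split graphs $K_r\vee\overline{K_{n-r}}$, $0\leq r<n$, and their complements.

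Nosal \cite{Nos70} proved that
\begin{equation}
n-1\leq\mu_1(G)+\mu_1(\Gb)<\sqrt2\,n.\label{nosal}
\end{equation}
Nikiforov \cite{Nik07} replaced $\sqrt2$ by a slightly smaller constant, conjectured that the right constant is $4/3$, and posed the following problem.

\begin{problem}
For $1\leq k\leq n$, determine
\[
f_k(n)=\max_{v(G)=n}\ |\mu_k(G)|+|\mu_k(\Gb)|.
\]
\end{problem}

The case $k=1$ is now closed. Csikv\'ari \cite{Csi09} reduced the constant to $(1+\sqrt3)/2$, and Terpai \cite{Ter11} proved that $f_1(n)\leq4n/3-1$. Liu \cite{Liu24}, for large $n$, and Cheng and Weng \cite{ChWe25}, for all $n$, showed that $f_1(n)$ is attained by the complete split graph with $r=\lfloor n/3\rfloor$. Recently Agarwal et al.\ \cite{Aga26} found a short proof of Terpai's bound. It passes through a quadratic inequality, written there for graphs with loops, whose form for simple graphs is $F(G)\geq0$. Here
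\[
F(x,y)=xy-(x+y+1)(x+y+1-n),\qquad F(G)=F\bigl(\mu_1(G),\mu_1(\Gb)\bigr).
\]
We show that this inequality has a gap:
\begin{equation}
F(G)=0\ \text{ if }G\in\mathcal S_n,\qquad F(G)>1/3\ \text{ if }G\notin\mathcal S_n.\label{main1}
\end{equation}
The gap is wide enough to give the exact maximum of $\alpha\mu_1(G)+\beta\mu_1(\Gb)$ for every $n$ and all $\alpha,\beta>0$. The theorem of Cheng and Weng corresponds to $\alpha=\beta$.

The other two main estimates of \cite{Nik07} are
\[
\frac{n}{\sqrt2}-3<f_2(n)<\frac{n}{\sqrt2},\qquad\frac{n}{\sqrt2}-3<f_n(n)\leq\frac{\sqrt3}{2}n.
\]
Nikiforov and Yuan \cite{NiYu14} improved both upper bounds by showing that, for $s\geq1$ fixed and $n$ large,
\begin{equation}
f_{s+1}(n)\leq\frac{n}{\sqrt{2s}}-1,\qquad f_{n-s+1}(n)\leq\frac{n}{\sqrt{2s}}+1.\label{NY}
\end{equation}
The coefficient of $n$ is best possible for infinitely many $s$; see \cite{NiYu14}, \cite{Nik15} and \cite{Aga26}. We prove that for all $n\geq4$,
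\begin{equation}
f_2(n)\leq\sqrt{\frac{n^2}{2}-n+1}-1,\qquad f_n(n)\leq\sqrt{\frac{n^2}{2}-n+1}+1,\label{main2}
\end{equation}
with equality if and only if $4$ divides $n$. Abreu, Brondani, de Lima and Oliveira \cite{ABLO17} conjectured the first of these bounds and proved it for several classes of graphs. For every large $n$ we then show that $f_2(n)$ and $f_n(n)$ are attained by one explicit graph, by its complement, and by no other graph. This solves Problem 1 for $k=2$ and $k=n$ when $n$ is large; we do not compute how large $n$ must be.

Lastly, for every fixed $s$ we improve (\ref{NY}) to
\begin{equation}
\begin{aligned}
f_{s+1}(n)&\leq\frac{n-1}{\sqrt{2s}}-1+O\Bigl(\frac{\log n}{n}\Bigr),\\
f_{n-s+1}(n)&\leq\frac{n-1}{\sqrt{2s}}+1+O\Bigl(\frac{\log n}{n}\Bigr).
\end{aligned}\label{main3}
\end{equation}

\section{A weighted form of $f_1(n)$}

We need two known tools. The first is the argument of Agarwal et al.\ \cite{Aga26}, which we recast as an identity so that its error term can be estimated.

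\begin{proposition}\label{pid}
Let $A$ and $\Ab$ be the adjacency matrices of $G$ and $\Gb$. Put $x=\mu_1(G)$, $y=\mu_1(\Gb)$ and $N=x+y+1$. Let $\bp$ and $\bq$ be nonnegative vectors, each with entries summing to $1$, such that $A\bp=x\bp$ and $\Ab\bq=y\bq$. Then
\begin{equation}
\Ab\bp=\one-(x+1)\bp,\qquad A\bq=\one-(y+1)\bq,\qquad\langle\bp,\bq\rangle=1/N,\label{pq}
\end{equation}
and $F(G)=N\langle\Ab\bp,A\bq\rangle$.
\end{proposition}

\begin{proof}
The first two equations follow from $A+\Ab=J-I$. The inner product of the first with $\bq$ gives the third. Hence
\[
\langle\Ab\bp,A\bq\rangle=n-(x+1)-(y+1)+\frac{(x+1)(y+1)}{N}=n-N+\frac{xy}{N},
\]
which is $F(G)/N$.
\end{proof}

The second tool is the Kelmans operation, which Csikv\'ari \cite{Csi09} brought to this problem. Given two vertices $u,v$, call a third vertex a \emph{private neighbor} of one of them if it is adjacent to that one and not to the other. The \emph{shift} from $v$ to $u$ replaces $vw$ by $uw$ for every private neighbor $w$ of $v$. It is \emph{proper} if both $u$ and $v$ have private neighbors. A proper shift increases the sum of the squares of the degrees, and the complement of a proper shift of $G$ is a proper shift of $\Gb$. Csikv\'ari showed that a shift decreases neither $\mu_1(G)$ nor $\mu_1(\Gb)$.

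A graph with no proper shift has nested neighborhoods, so it is a threshold graph (see \cite{MaPe95}). That is, its vertices can be ordered so that each is adjacent to all or to none of its predecessors.

Note also that
\[
F(x,y)=(n-2)(x+y)+n-1-(x^2+xy+y^2).
\]
Thus $F$ is symmetric and concave, and both its partial derivatives are negative when $x,y\geq0$ and $x+y\geq n-1$. In view of (\ref{nosal}), a shift does not increase $F(G)$.

\begin{theorem}\label{tgap}
If $G\in\mathcal S_n$, then $F(G)=0$. Every other graph $G$ of order $n$ satisfies $F(G)>1/3$.
\end{theorem}

\begin{proof}
The spectral radii of $K_r\vee\overline{K_{n-r}}$ and of its complement are
\begin{equation}
x_r=\frac{r-1+\sqrt{(r-1)^2+4r(n-r)}}{2},\qquad y_r=n-r-1.\label{xr}
\end{equation}
Since $F(x,y_r)=(r-1)x+r(n-r)-x^2$, the first assertion follows.

Suppose that the second assertion fails. Among the graphs $G\notin\mathcal S_n$ with $F(G)\leq1/3$, choose one with the largest sum of squares of degrees. Then every proper shift of $G$ lies in $\mathcal S_n$. This is the only consequence of maximality that we use, and it holds for $\Gb$ too, so we are free to pass to the complement.

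\medskip
\emph{Case 1: $G$ has a proper shift, say from $v$ to $u$.} We may assume that the resulting graph is a clique together with isolated vertices. In that graph $u$ has private neighbors, so $u$ is in the clique and $v$ is isolated. Hence $G$ consists of a clique $C$, the nonadjacent vertices $u,v$, whose neighborhoods partition $C$ into two nonempty sets, and possibly some isolated vertices.

Take $w\in\Gamma(u)$ and $w'\in\Gamma(v)$. The shift from $w'$ to $w$ is proper. Its result $G'$ contains the induced path $uwv$, so $G'$ must be a complete split graph. In particular, no three vertices of $G'$ span exactly one edge. Suppose that there is a fifth vertex $z$. If $z$ is isolated, then $z,w,w'$ span exactly one edge of $G'$. If $z\in C$, then so do $z$, $w'$ and one of $u,v$. Therefore $G$ is the path on four vertices, and $F(G)=(1+\sqrt5)/2$, a contradiction.

\medskip
\emph{Case 2: $G$ is a threshold graph.} Order the vertices as above; we may assume that the first two are adjacent. Let $C$ be the longest initial segment that is a clique, and let $|C|=k+1\geq2$. As $G$ is not complete, there is a next vertex $u$. Let $K$ be the set of vertices outside $C$ that are adjacent to all their predecessors, and let $L=[n]\setminus(C\cup K)$. Then $u\in L$, and $K\neq\varnothing$ because $G\notin\mathcal S_n$. Moreover,
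\[
\Gamma(u)=K,\qquad\Gamma(v)=K\cup(C\setminus\{v\})\quad\text{for }v\in C.
\]
In the notation of Proposition \ref{pid}, put
\[
P=\sum_{i\in L}p_i,\quad Q=\sum_{i\in K}q_i,\quad a=x-k,\quad c=y+k+1,\quad Y=y(y+1),
\]
so that $N=a+c$. Since $G$ contains $K_{k+2}$ with a pendant edge, we have $a>1$. Since $\Gb$ contains $K_{1,k+1}$, we have $y^2\geq k+1$, that is, $c\leq Y$.

Let $v\in C$. Then $(\Ab\bp)_v=P$. Also $yq_v=\sum_{i\in L}q_i$, so $\bq$ is constant on $C$ and $(A\bq)_v=kq_v+Q$. Now (\ref{pq}) gives
\[
p_v=\frac{1-P}{x+1},\qquad q_v=\frac{1-Q}{c},\qquad(A\bq)_v=\frac{k+(y+1)Q}{c}.
\]
From $\Gamma(u)\subset\Gamma(v)$ we get $p_u\leq p_v$, and so
\[
(\Ab\bp)_u=(k+1)p_v+P-p_u\geq kp_v+P\geq\frac{k}{x+1},\qquad(A\bq)_u=Q.
\]
All terms of $\langle\Ab\bp,A\bq\rangle$ are nonnegative. Keeping those indexed by $C\cup\{u\}$, we obtain
\begin{equation}
\frac{F(G)}{N}\geq\frac{k(k+1)}{c}P+\frac{k}{a+k+1}Q+\frac{(k+1)(y+1)}{c}PQ.\label{low}
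\end{equation}

Next we show that $P$ and $Q$ cannot both be small. By (\ref{pq}), $p_i\leq1/(x+1)$ and $q_i\leq1/(y+1)$ for all $i$. Splitting $\langle\bp,\bq\rangle$ over $C$, $L$ and $K$, we find that
\[
\frac1N\leq\frac{(k+1)(1-P)(1-Q)}{(x+1)c}+\frac{P}{y+1}+\frac{Q}{x+1}.
\]
Multiply by $(x+1)c$, subtract $k+1$, and use $(x+1)c-(k+1)N=ay$. After division by $ay$ this gives
\begin{equation}
\frac1N\leq\frac{ac+k(k+1)}{aY}P+\frac1aQ+\frac{k+1}{ay}PQ.\label{up}
\end{equation}
The ratios of the coefficients in (\ref{up}) to the corresponding ones in (\ref{low}) are
\[
\frac{c^2}{k(k+1)Y}+\frac{c}{aY},\qquad\frac1k+\frac1a+\frac1{ak},\qquad\frac{c}{aY}.
\]
Each is less than $3$, because $a>1$, $k\geq1$, $c\leq Y$ and
\[
c^2=Y+(2k+1)c-k(k+1)\leq2(k+1)Y.
\]
Hence $F(G)>1/3$, a contradiction.
\end{proof}

The constant $1/3$ cannot be raised to $2/5$, since a triangle with a pendant edge has $F(G)=0.390\ldots$. For the next theorem any constant above $1/4$ would do.

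\begin{theorem}\label{tw}
Let $\alpha,\beta>0$. Every graph of order $n$ that maximizes $\alpha\mu_1(G)+\beta\mu_1(\Gb)$ belongs to $\mathcal S_n$. Thus, with $x_r,y_r$ as in (\ref{xr}),
\[
\max_{v(G)=n}\ \alpha\mu_1(G)+\beta\mu_1(\Gb)=\max_{0\leq r<n}\max\{\alpha x_r+\beta y_r,\ \beta x_r+\alpha y_r\}.
\]
Conversely, each graph in $\mathcal S_n$ is a maximizer for some $\alpha,\beta>0$.
\end{theorem}

\begin{proof}
As $r$ runs over the real interval $[0,n-1]$, the point $(x_r,y_r)$ traces the part of the ellipse $F=0$ in the first quadrant, from $(0,n-1)$ to $(n-1,0)$. On this arc $xy\geq0$ forces $x+y\geq n-1$. So both partial derivatives of $F$ are negative there, and $x$ increases as $y$ decreases.

Mark the points of the arc that have at least one integer coordinate. By (\ref{xr}) and symmetry, these are exactly the points $(\mu_1(H),\mu_1(\overline H))$ with $H\in\mathcal S_n$. Join consecutive marked points by segments to form a polygonal line. Two consecutive marked points differ by $(s,-t)$, where $0<s,t\leq1$. At the point with parameter $\tau\in[0,1]$ on the segment between them,
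\[
F=\tau(1-\tau)(s^2-st+t^2)\leq1/4.
\]

Let $G\notin\mathcal S_n$ and $z=(\mu_1(G),\mu_1(\Gb))$. For some $\lambda>0$ the point $\lambda z$ lies on the polygonal line. If $\lambda\leq1$, then concavity and Theorem \ref{tgap} give $F(\lambda z)\geq\min\{F(0,0),F(z)\}>1/3$, which is impossible. So $\lambda>1$. As $\lambda z$ is a convex combination of two marked points, $\alpha x+\beta y$ is larger at one of them than at $z$.

For the converse, take $(\alpha,\beta)=-\nabla F$ at the given marked point and use the concavity of $F$.
\end{proof}

\section{A family of graphs}

Let $V_1,V_2,V_3,V_4$ be disjoint sets of sizes $a,b,c,d\geq0$. Make $V_1$ and $V_4$ cliques, leave $V_2$ and $V_3$ independent, and add all edges between $V_i$ and $V_{i+1}$ for $i=1,2,3$. Call this graph $H(a,b,c,d)$. Clearly
\begin{equation}
H(a,b,c,d)\cong H(d,c,b,a),\qquad\overline{H(a,b,c,d)}\cong H(b,d,a,c).\label{sym}
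\end{equation}
Our extremal graph is
\[
H_n=H\left(\left\lfloor\frac{n+3}{4}\right\rfloor,\left\lfloor\frac{n+1}{4}\right\rfloor,\left\lfloor\frac n4\right\rfloor,\left\lfloor\frac{n+2}{4}\right\rfloor\right).
\]
The construction is Nikiforov's \cite{Nik07}, apart from the placement of the larger classes, which matters when $n\equiv2\pmod4$.

We study these graphs through the \emph{Seidel matrix} $S=J-I-2A$ of a graph $G$. Its eigenvalues are denoted by $\theta_1\geq\dots\geq\theta_n$, and $\bu,\bv$ are unit eigenvectors for $\theta_1,\theta_n$. Since $2A+I=J-S$ and $2\Ab+I=J+S$, Weyl's inequalities \cite{HoJo88} give, for $1\leq s<n$,
\begin{equation}
\begin{aligned}
2\mu_{s+1}(G)+1&\leq-\theta_{n-s+1},&\qquad2\mu_{s+1}(\Gb)+1&\leq\theta_s,\\
2\mu_{n-s+1}(G)+1&\geq-\theta_s,&2\mu_{n-s+1}(\Gb)+1&\geq\theta_{n-s+1}.
\end{aligned}\label{weyl}
\end{equation}
Weyl's inequalities play a similar role, for adjacency matrices, in \cite{Nik07}, \cite{NiYu14} and \cite{Aga26}. Put
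\begin{align*}
g_+(G)&=\mu_2(J-S)+\mu_2(J+S)=2\bigl(\mu_2(G)+\mu_2(\Gb)+1\bigr),\\
g_-(G)&=-\mu_n(J-S)-\mu_n(J+S)=2\bigl(|\mu_n(G)|+|\mu_n(\Gb)|-1\bigr).
\end{align*}
By (\ref{weyl}),
\begin{equation}
g_\pm(G)\leq\theta_1-\theta_n.\label{gs}
\end{equation}
Throughout the rest of the paper,
\[
\Lambda=2n^2-4n+4.
\]

\emph{Switching} a Seidel matrix means conjugating it by a diagonal matrix with diagonal entries $\pm1$. Two Seidel matrices are \emph{equivalent} if they differ by a switching and a relabeling of the vertices. For $p+q=n$ let
\[
T_{p,q}=\begin{pmatrix}I-J&J\\J&J-I\end{pmatrix},
\]
with diagonal blocks of orders $p$ and $q$. The graphs whose Seidel matrix is equivalent to $T_{p,q}$ are exactly the graphs $H(a,b,c,d)$ with $a+d=p$ and $b+c=q$. Indeed, the two blocks correspond to $V_1\cup V_4$ and $V_2\cup V_3$, and the switched vertices to $V_2\cup V_4$.

Let $p,q\geq2$. The vectors supported on one block and summing to zero give $n-2$ eigenvalues $\pm1$ of $T_{p,q}$. The vectors constant on both blocks give the two simple eigenvalues
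\begin{equation}
\theta_1,\theta_n=\frac{q-p\pm\sqrt{\Lambda-(p-q)^2}}{2}.\label{th}
\end{equation}
Hence, for $H(a,b,c,d)$, the vectors $\bu,\bv$ span the same plane as $\one_{V_1}-\one_{V_4}$ and $\one_{V_2}-\one_{V_3}$, and so
\begin{equation}
\langle\one,\bu\rangle^2+\langle\one,\bv\rangle^2=\frac{(a-d)^2}{p}+\frac{(b-c)^2}{q}.\label{proj}
\end{equation}

\begin{proposition}\label{pH}
Let $G=H(a,b,c,d)$ have order $n$, with $p=a+d\geq2$ and $q=b+c\geq2$. Put $\delta=(a-d)^2+(b-c)^2$ and fix one of the signs $\pm$.

(i) If $\delta=0$, then $g_\pm(G)=\sqrt{\Lambda-(p-q)^2}$.

(ii) Let $n\to\infty$ and $p-q=O(1)$. If $\delta=O(1)$, or if $\theta_1-\theta_n-g_\pm(G)=O(1/n)$, then
\[
g_\pm(G)=\sqrt{\Lambda-(p-q)^2-(8\pm4\sqrt2)\delta+o(1)}.
\]
\end{proposition}

\begin{proof}
(i) By (\ref{proj}), $\bu$ and $\bv$ are orthogonal to $\one$, so they are eigenvectors of both $J+S$ and $J-S$. They do not belong to the largest eigenvalue of either matrix, because $G$ and $\Gb$ are connected. Thus equality holds throughout (\ref{weyl}) for $s=1$, and (\ref{th}) applies.

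(ii) By (\ref{th}), both $\theta_1$ and $-\theta_n$ are $n/\sqrt2+O(1)$. Write $\one=\xi\bu+\zeta\bv+\bh$ with $\bh$ orthogonal to $\bu$ and $\bv$. By (\ref{proj}),
\[
\xi^2+\zeta^2=(2+o(1))\,\delta/n.
\]
Let $\bh_+$ and $\bh_-$ be the components of $\bh$ in the eigenspaces of $S$ for $1$ and $-1$, and put $\psi(t)=\|\bh_+\|^2/(t-1)+\|\bh_-\|^2/(t+1)$. Since $J=\one\one^T$,
\[
\det(tI-S-J)=\det(tI-S)\left(1-\frac{\xi^2}{t-\theta_1}-\frac{\zeta^2}{t-\theta_n}-\psi(t)\right).
\]
Let $0\leq\eta\leq1$. It follows that $t=\theta_1-\eta$ is an eigenvalue of $J+S$ if and only if
\begin{equation}
\xi^2=\eta\left(\psi(t)+\frac{\zeta^2}{t-\theta_n}-1\right),\label{sec1}
\end{equation}
and that $t=\theta_n+\eta$ is an eigenvalue of $J+S$ if and only if
\begin{equation}
\zeta^2=\eta\left(1-\psi(t)-\frac{\xi^2}{t-\theta_1}\right).\label{sec2}
\end{equation}
The corresponding statements for $J-S$ have $\xi$ and $\zeta$ interchanged. Both brackets are $O(1)$, since $\xi^2+\zeta^2+\|\bh\|^2=n$.

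The difference $\theta_1-\theta_n-g_\pm(G)$ is the sum of the slacks in two of the inequalities (\ref{weyl}). If it is $O(1/n)$, then so is each slack. Then (\ref{sec1}) or (\ref{sec2}), applied to both $J+S$ and $J-S$, gives $\xi^2+\zeta^2=O(1/n)$. So $\delta=O(1)$ under either hypothesis.

Now $\|\bh\|^2=n-o(1)$, so the brackets in (\ref{sec1}) and (\ref{sec2}) are $\sqrt2-1+o(1)$ and $\sqrt2+1+o(1)$, uniformly in $\eta\in[0,1]$. By continuity both equations have solutions, and $J+S$ has eigenvalues
\[
\theta_1-(\sqrt2+1+o(1))\xi^2\qquad\text{and}\qquad\theta_n+(\sqrt2-1+o(1))\zeta^2.
\]
These are $\mu_2(J+S)$ and $\mu_n(J+S)$. Indeed, $\mu_1(J+S)\geq n+\one^TS\one/n=n-O(1)$, while $|\mu_i(J+S)|\leq1$ for $3\leq i<n$ by interlacing. Arguing in the same way for $J-S$, we get
\[
g_\pm(G)=\theta_1-\theta_n-(\sqrt2\pm1+o(1))\frac{2\delta}{n}.
\]
Squaring and using (\ref{th}) completes the proof.
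\end{proof}

\section{Bounds on $f_2(n)$ and $f_n(n)$}

In view of (\ref{gs}), inequalities (\ref{main2}) will follow from a sharp bound on $\theta_1-\theta_n$. The matrix
\[
M=S^2-I
\]
need not be positive semidefinite. The key point is that its principal submatrices of order $3$ always are.

\begin{lemma}\label{l3}
Let $S$ be a Seidel matrix of order $n\geq3$. Every $3\times3$ principal submatrix of $M$ has determinant $D\geq0$, and has an off-diagonal entry of absolute value at least $n-2-(4D)^{1/3}$.
\end{lemma}

\begin{proof}
Let the indices be $i,j,k$. Form the $3\times(n-2)$ matrix $B$ whose columns are $(s_{il},s_{jl},s_{kl})^T$ for $l\notin\{i,j,k\}$, together with $(s_{jk},s_{ik},s_{ij})^T$. The submatrix in question is $BB^T$.

Up to sign there are four vectors in $\{\pm1\}^3$, and any three of them have determinant $\pm4$. Let them occur $m_1\geq m_2\geq m_3\geq m_4$ times among the columns of $B$. By the Cauchy--Binet formula, $D\geq16m_1m_2m_3\geq16m_3^3\geq0$.

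The two most frequent types have representatives that agree in two coordinates. The corresponding two rows of $B$ have inner product of absolute value at least $m_1+m_2-m_3-m_4\geq n-2-4m_3$, and $4m_3\leq(4D)^{1/3}$.
\end{proof}

\begin{theorem}\label{tsp}
Every Seidel matrix $S$ of order $n\geq4$ satisfies
\[
(\theta_1-\theta_n)^2\leq2n^2-4n+4.
\]
Equality holds if and only if $n$ is even and $S$ is equivalent to $T_{n/2,n/2}$.
\end{theorem}

\begin{proof}
By (\ref{th}), equality holds for $T_{n/2,n/2}$. For $n=4$, every Seidel matrix is equivalent to $T_{2,2}$, $J-I$ or $I-J$, and the last two have $(\theta_1-\theta_n)^2=16<20$. So let $m=n-2\geq3$ and suppose that
\[
(\theta_1-\theta_n)^2\geq\Lambda=2(m^2+2m+2).
\]
Then $\theta_1^2+\theta_n^2=\Lambda/2+R$ for some $R\geq0$. The eigenvalues of $M$ are $\rho_i=\theta_i^2-1\geq-1$, and their sum is $nm=m^2+2m$. Put
\[
\sigma=\rho_1+\rho_n=m^2+2m+R,\qquad U=\sum_{1<i<n}\rho_i^2.
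\]
The $m$ numbers $\rho_2,\dots,\rho_{n-1}$ have sum $-R$. Hence $R\leq m$, and each of them is at most $m-1-R$. In particular, the sum of their cubes is at most $(m-1-R)U$.

The third elementary symmetric function of $\rho_1,\dots,\rho_n$ is the sum of the principal $3\times3$ minors of $M$. By Lemma \ref{l3} and Newton's identities,
\begin{align}
0&\leq-\rho_1\rho_nR+\sigma\,\frac{R^2-U}{2}+\frac16\Bigl(-R^3+3RU+2\sum_{1<i<n}\rho_i^3\Bigr)\nonumber\\
&\leq-R\Bigl(\rho_1\rho_n-\frac{\sigma R}{2}\Bigr)-\frac{\sigma-m}{2}\,U.\label{e3}
\end{align}
We have $m<\sigma\leq m^2+3m$ and $-2\theta_1\theta_n\geq\Lambda/2-R\geq m^2+m+2$. Since $\rho_1\rho_n=\theta_1^2\theta_n^2-\sigma-1$, it follows that
\begin{align*}
4\Bigl(\rho_1\rho_n-\frac{\sigma R}{2}\Bigr)&\geq(m^2+m+2)^2-4-(2m+4)(m^2+3m)\\
&=m^4-5m^2-8m>0.
\end{align*}
So (\ref{e3}) forces $R=U=0$. Therefore $(\theta_1-\theta_n)^2\leq2(\theta_1^2+\theta_n^2)=\Lambda$. This proves the inequality, and shows that under our supposition $\theta_1=-\theta_n$.

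It remains to identify $S$. The matrix $M$ has eigenvalue $nm/2$ twice, and its other eigenvalues are $0$. Its diagonal entries equal $m$. Thus $M_{ij}=m\langle\bw_i,\bw_j\rangle$ for unit vectors $\bw_i\in\mathbb R^2$ with $\sum_i\bw_i\bw_i^T=(n/2)I$. By Lemma \ref{l3}, among any three of these vectors two are parallel, so all of them lie on two lines. The equation $\sum_i\bw_i\bw_i^T=(n/2)I$ shows that the lines are orthogonal and that each carries $n/2$ of the vectors.

After switching, we therefore have two classes of size $n/2$, with $M_{ij}=m$ inside the classes and $M_{ij}=0$ between them. For $i\neq j$, the equation $M_{ij}=m$ says that $s_{il}=s_{jl}$ for all $l\neq i,j$. So the off-diagonal entries of $S$ take constant values $\varepsilon_1$ and $\varepsilon_2$ inside the classes, and a constant value $\varepsilon$ between them. For $i,j$ in different classes, $0=M_{ij}=(n/2-1)\varepsilon(\varepsilon_1+\varepsilon_2)$. Hence $\varepsilon_1=-\varepsilon_2$, and $S$ is equivalent to $T_{n/2,n/2}$.
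\end{proof}

\begin{theorem}\label{t2n}
Every graph $G$ of order $n\geq4$ satisfies
\begin{align*}
|\mu_2(G)|+|\mu_2(\Gb)|&\leq\sqrt{n^2/2-n+1}-1,\\
|\mu_n(G)|+|\mu_n(\Gb)|&\leq\sqrt{n^2/2-n+1}+1.
\end{align*}
In each case equality holds if and only if $4$ divides $n$ and $G\cong H_n$.
\end{theorem}

\begin{proof}
If $G$ is complete or empty, both left sides equal $1$ and the inequalities are strict. Otherwise $\mu_2(G)\geq0$ and $\mu_2(\Gb)\geq0$ by interlacing, so the left sides are $g_+(G)/2-1$ and $g_-(G)/2+1$. The inequalities now follow from (\ref{gs}) and Theorem \ref{tsp}. If $4$ divides $n$, then $H_n$ attains both by Proposition \ref{pH}(i).

Conversely, suppose that equality holds in one of them. By Theorem \ref{tsp}, $G\cong H(a,b,c,d)$ with $a+d=b+c=n/2$, and $\theta_1,\theta_n$ are simple.

If $g_+(G)=\theta_1-\theta_n$, then $\mu_2(J+S)=\theta_1$. The span of eigenvectors for the two largest eigenvalues of $J+S$ contains a unit vector $\mathbf z$ orthogonal to $\one$. It satisfies $\mathbf z^TS\mathbf z\geq\theta_1$, so $\mathbf z=\pm\bu$. Thus $\bu\perp\one$, and the same argument for $J-S$ gives $\bv\perp\one$.

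If $g_-(G)=\theta_1-\theta_n$, then $\mu_n(J+S)=\theta_n$. A corresponding unit eigenvector $\mathbf z$ satisfies $\langle\one,\mathbf z\rangle^2+\mathbf z^TS\mathbf z=\theta_n$, so $\mathbf z=\pm\bv$ and $\bv\perp\one$. Likewise $\bu\perp\one$.

In both cases (\ref{proj}) gives $a=b=c=d$.
\end{proof}

\section{The values of $f_2(n)$ and $f_n(n)$}

To treat all residues of $n$ modulo $4$ we need a stability version of Theorem \ref{tsp}. We begin with an estimate that comes from the parity of a determinant. Determinants were used earlier to bound sums of powers of Seidel eigenvalues by Ghorbani \cite{Gho17}.

\begin{lemma}\label{ldet}
Let $\sigma_1\geq\dots\geq\sigma_n$ be the absolute values of the eigenvalues of a Seidel matrix. For $1\leq r<n$,
\[
\sigma_1^2+\dots+\sigma_r^2\leq(n-1)^2+r(1+2\log n).
\]
\end{lemma}

\begin{proof}
Let $m\in\{n-1,n\}$ be even. A principal submatrix of order $m$ is congruent to $J-I$ modulo $2$, so its determinant is odd. Its $i$th singular value is at most $\sigma_i$, and hence $\sigma_1\cdots\sigma_m\geq1$. Using $t\geq1+\log t$ and $\sigma_i\leq n$, we get
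\[
\sum_{i=r+1}^{m}\sigma_i^2\geq m-r-2\log(\sigma_1\cdots\sigma_r)\geq n-1-r(1+2\log n).
\]
Subtract this from $\sum_{i=1}^n\sigma_i^2=n(n-1)$.
\end{proof}

\begin{lemma}\label{lst}
If $n$ is sufficiently large and $(\theta_1-\theta_n)^2\geq\Lambda-15$, then $S$ is equivalent to $T_{p,q}$ with $|p-q|\leq3$.
\end{lemma}

\begin{proof}
We let $n\to\infty$; all error terms are uniform in $S$ and in the vertices involved. The hypothesis gives $\theta_1^2+\theta_n^2\geq(n-1)^2-7$. By Lemma \ref{ldet} with $r=3$, we have $\theta_i^2=O(\log n)$ for $1<i<n$, and
\[
(\theta_1+\theta_n)^2=2(\theta_1^2+\theta_n^2)-(\theta_1-\theta_n)^2=O(\log n).
\]
So both $\theta_1$ and $-\theta_n$ are $(1+o(1))n/\sqrt2$.

Put $\bw_i=\sqrt{n/2}\,(u_i,v_i)^T$. These vectors are bounded, since $|\theta_1u_i|\leq\sqrt n$ and $|\theta_nv_i|\leq\sqrt n$ by the Cauchy--Schwarz inequality. They satisfy
\begin{equation}
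\sum_i\bw_i\bw_i^T=\frac n2I.\label{iso}
\end{equation}
The matrix $M-\theta_1^2\bu\bu^T-\theta_n^2\bv\bv^T$ has operator norm $O(\log n)$. Therefore
\[
M_{ij}/n=\langle\bw_i,\bw_j\rangle+o(1)\qquad\text{for all }i,j.
\]
In particular $\|\bw_i\|=1+o(1)$, and every principal $3\times3$ minor of $M$ is $o(n^3)$. By Lemma \ref{l3}, among any three indices there are two, $i$ and $j$, with $\bw_i=\pm\bw_j+o(1)$.

By (\ref{iso}), the average of $\langle\bw_1,\bw_j\rangle^2$ over $j$ is $1/2+o(1)$. So we may assume that $\langle\bw_1,\bw_2\rangle^2\leq1/2+o(1)$. Then every $\bw_i$ is within $o(1)$ of $\pm\bw_1$ or $\pm\bw_2$. Switching at $i$ changes the sign of $\bw_i$. We may thus assume that $[n]$ is partitioned into $X_1$ and $X_2$, with $\bw_i=\bw_k+o(1)$ for $i\in X_k$. Apply both sides of (\ref{iso}) to $\bw_1$ and compare coefficients in the basis $\bw_1,\bw_2$. This gives $|X_1|=(1/2+o(1))n$, and so the same holds for $|X_2|$.

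Now consider
\[
Z=(z_{ij})=\frac{n}{\sqrt2}\bigl(\bu\bu^T-\bv\bv^T\bigr).
\]
The entry $z_{ij}$ is a fixed bilinear function of $\bw_i$ and $\bw_j$, so it is constant up to $o(1)$ on each block $X_k\times X_l$. Two eigenvalues of $S-Z$ are $o(n)$, and the others are $O(\sqrt{\log n})$. Hence $\sum_{i,j}(s_{ij}-z_{ij})^2=o(n^2)$. As every block has $(1/4+o(1))n^2$ entries, there are signs $\varepsilon_{kl}=\pm1$ such that
\[
z_{ij}=\varepsilon_{kl}+o(1)\qquad\text{for all }i\in X_k,\ j\in X_l.
\]
Since $Z$ has trace $0$, we have $\varepsilon_{11}=-\varepsilon_{22}$. So the Seidel matrix $T$ with off-diagonal entries $t_{ij}=\operatorname{sgn}z_{ij}$ is equivalent to $T_{p,q}$, where $\{p,q\}=\{|X_1|,|X_2|\}$.

Suppose that $S\neq T$. All the numbers $(t_{ij}-s_{ij})z_{ij}$ are nonnegative, and at least two of them are $2+o(1)$. By (\ref{th}) and the Rayleigh principle,
\begin{align*}
\sqrt\Lambda\geq\bu^TT\bu-\bv^TT\bv&=\theta_1-\theta_n+\frac{\sqrt2}{n}\sum_{i,j}(t_{ij}-s_{ij})z_{ij}\\
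&\geq\sqrt{\Lambda-15}+\frac{4\sqrt2-o(1)}{n}.
\end{align*}
Squaring gives $\Lambda\geq\Lambda-15+16-o(1)$, a contradiction. Thus $S=T$, and (\ref{th}) gives $(p-q)^2\leq15$.
\end{proof}

\begin{theorem}\label{tex}
For all sufficiently large $n$, each of $f_2(n)$ and $f_n(n)$ is attained by $H_n$ and $\overline{H_n}$ and, up to isomorphism, by no other graph. In particular,
\[
f_2(n)=\sqrt{\frac{n^2}{2}-n+\gamma_+}-1,\qquad f_n(n)=\sqrt{\frac{n^2}{2}-n+\gamma_-}+1,
\]
where
\[
\gamma_\pm=\begin{cases}1&\text{if }n\equiv0\pmod4,\\0&\text{if }n\equiv2\pmod4,\\-\frac54\mp\sqrt2+o(1)&\text{if }n\text{ is odd.}\end{cases}
\]
\end{theorem}

\begin{proof}
Theorem \ref{t2n} covers $n\equiv0\pmod4$. In the other cases Proposition \ref{pH} gives
\begin{equation}
\Lambda-g_\pm(H_n)^2=\begin{cases}4&\text{if }n\equiv2\pmod4,\\9\pm4\sqrt2+o(1)&\text{if }n\text{ is odd.}\end{cases}\label{loss}
\end{equation}
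Let $G$ attain $f_2(n)$ or $f_n(n)$, and take the sign $+$ or $-$ accordingly. For large $n$ the graph $G$ is neither complete nor empty, so $g_\pm(G)\geq g_\pm(H_n)$. Since $9+4\sqrt2<15$, we get
\[
\sqrt{\Lambda-15}\leq g_\pm(G)\leq\theta_1-\theta_n\leq\sqrt\Lambda.
\]
By Lemma \ref{lst}, $G\cong H(a,b,c,d)$ with $|p-q|\leq3$. Also $\theta_1-\theta_n-g_\pm(G)=O(1/n)$, so Proposition \ref{pH}(ii) yields
\begin{equation}
(p-q)^2+(8\pm4\sqrt2)\delta\leq\Lambda-g_\pm(H_n)^2+o(1).\label{cmp}
\end{equation}

Let $n$ be odd. By parity, $|p-q|\geq1$ and $\delta\geq1$. So (\ref{loss}) and (\ref{cmp}) force $|p-q|=\delta=1$. Then three of $a,b,c,d$ are equal and the fourth differs from them by $1$. By (\ref{sym}), $G$ is $H_n$ or $\overline{H_n}$.

Let $n\equiv2\pmod4$. If $p=q$, then $p$ and $q$ are odd and $\delta\geq2$. This contradicts (\ref{cmp}), since $2(8-4\sqrt2)>4$. Hence $|p-q|=2$ and $\delta=0$, and again $G$ is $H_n$ or $\overline{H_n}$.

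The formulas now follow from (\ref{loss}).
\end{proof}

\section{Bounds on $f_k(n)$, $2<k<n$}

Lemma \ref{ldet} also applies to the remaining eigenvalues, and gives inequalities (\ref{main3}).

\begin{theorem}\label{tk}
For every fixed $s\geq1$,
\[
\max\{f_{s+1}(n)+1,\ f_{n-s+1}(n)-1\}\leq\frac{n-1}{\sqrt{2s}}+O\Bigl(\frac{\log n}{n}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $G$ have large order $n$, and put $\alpha=\max\{\theta_s,0\}$ and $\beta=\max\{-\theta_{n-s+1},0\}$. Lemma \ref{ldet} with $r=2s$ gives $s(\alpha^2+\beta^2)\leq(n-1)^2+O(\log n)$. Hence $\alpha,\beta\leq n/\sqrt s$ and
\[
\frac{\alpha+\beta}{2}\leq\frac{n-1}{\sqrt{2s}}+O\Bigl(\frac{\log n}{n}\Bigr).
\]
By (\ref{weyl}), we have $|\mu_{s+1}(G)|\leq(\beta-1)/2$ if $\mu_{s+1}(G)\geq0$, and $|\mu_{n-s+1}(G)|\leq(\alpha+1)/2$ if $\mu_{n-s+1}(G)\leq0$. The same holds for $\Gb$ with $\alpha$ and $\beta$ interchanged. Adding gives the required bound whenever both eigenvalues in the sum have the stated sign.

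If one of them has the opposite sign, then at least $n-s$ eigenvalues of the same graph are at least as large in absolute value. Since the squares of the eigenvalues sum to less than $n^2$, that eigenvalue is $O(\sqrt n)$. The sum in question is then at most $n/(2\sqrt s)+O(\sqrt n)$, which is below the required bound for large $n$.
\end{proof}

Nikiforov and Yuan \cite{NiYu14} asked whether $f_{s+1}(n)-n/\sqrt{2s}$ tends to $-1$ whenever $f_{s+1}(n)/n$ tends to $1/\sqrt{2s}$. By Theorem \ref{tk}, the upper limit of this difference is at most $-1-1/\sqrt{2s}$, so the answer is negative for every such $s$. For $s=1$, Theorem \ref{tex} shows that the limit exists and equals $-1-1/\sqrt2$.

\end{document}
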